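\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[mathcal]{euscript}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\co{\colon\thinspace}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Cat}{{\mathcal{C}\mathrm{at}}}
\newcommand{\Set}{{\mathcal{S}\mathrm{et}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
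\newcommand{\loc}[1]{\langle #1^{-1}\rangle}

\title{Localization of enriched categories\\ over any monoidal model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that every monoidal model category $\Ss$ satisfies Lurie's
  invertibility hypothesis, removing all of the assumptions from a
  theorem of Lawson. More generally, we determine exactly which shapes
  of diagrams of equivalences can always be strictly inverted without
  changing the homotopy type of an enriched category. The same method
  shows that whenever the Dwyer--Kan model structure on $\Ss$-enriched
  categories exists, its fibrant objects are the locally fibrant
  categories; this answers a question of Muro. It also gives an
  existence theorem for this model structure which needs neither a
  symmetry nor a cofibrant unit.
\end{abstract}

A morphism in a category enriched in a monoidal model category $\Ss$
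can be invertible up to homotopy without having an inverse. Lurie's
{\em invertibility hypothesis} \cite[A.3.2.12]{lurie} says that, under
a cofibrancy condition, adjoining a strict inverse to such a morphism
does no harm. He used it to identify the fibrant objects, and the
fibrations between them, in a model structure on the category
$\Cat_\Ss$ of small $\Ss$-enriched categories \cite[A.3.2.24]{lurie}.

For simplicial sets the hypothesis is a theorem of Dwyer and Kan
\cite{dk80}, and further cases come from work of Dundas \cite{dundas}
and To\"en \cite{toen}. The most general result that we know of is due
to Lawson \cite{lawson}: the hypothesis holds if $\Ss$ is
combinatorial, all of its objects are cofibrant, and filtered colimits
preserve its weak equivalences. His proof carries the Dwyer--Kan theorem
over to $\Ss$ by way of cubical sets, and relies on a left proper model
structure on $\Cat_\Ss$. These assumptions exclude the usual model
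categories of topological spaces, of chain complexes of abelian groups,
and of spectra. We show that none of them is needed.

\begin{thm}
\label{thm:main}
  Every monoidal model category $\Ss$ satisfies the invertibility
  hypothesis. That is, if a cofibration $[1]_\Ss \to \cC$ classifies a
  morphism $f$ which is invertible in the homotopy category $h\cC$,
  then $\cC \to \cC\loc{f}$ is a weak equivalence.
\end{thm}

Here $\Ss$ need not be symmetric or cofibrantly generated, have a
cofibrant unit, or satisfy the monoid axiom. Cofibrations and weak
equivalences in $\Cat_\Ss$ make sense whether or not they are part of a
model structure (see \S\ref{sec:enriched}). We can also replace the
single arrow by an arbitrary diagram, and then the answer is sharp.

\begin{thm}
\label{thm:general}
  Let $\Sigma$ be a set of morphisms in a small category $W$. The
  following are equivalent.
  \begin{enumerate}
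  \item The mapping spaces of the simplicial localization of $W$ at
    $\Sigma$ are homotopy discrete.
  \item For every monoidal model category $\Ss$ and every cofibration
    $W_\Ss \to \cC$ taking $\Sigma$ to isomorphisms in $h\cC$, the
    functor $\cC \to \cC\loc{\Sigma}$ is a weak equivalence.
  \end{enumerate}
\end{thm}

If $\Sigma$ consists of all morphisms, the first condition says that
the components of the nerve of $W$ are aspherical. It therefore holds
for free categories, the case considered by Dwyer and Kan.

We then turn to the problem for which the hypothesis was introduced.
Berger and Moerdijk constructed the Dwyer--Kan model structure on
$\Cat_\Ss$ when $\Ss$ is symmetric, right proper and adequate in their
sense, with a cofibrant unit and a generating set of intervals
\cite[1.10]{bm13}. Muro constructed it when $\Ss$ is symmetric and
combinatorial and satisfies the monoid axiom, and left open whether its
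fibrant objects are always the locally fibrant categories
\cite[\S 1]{muro}. Following Strong \cite{strong}, call a functor a
{\em naive fibration} if it is a fibration on mapping objects and an
isofibration on homotopy categories. Strong suggested that, in the
setting of Berger and Moerdijk and perhaps under further assumptions,
these should describe the fibrations between fibrant objects, and proved
it for cartesian $\Ss$. The next result settles both questions.

\begin{thm}
\label{thm:fib}
  Let $\Ss$ be any monoidal model category for which the Dwyer--Kan
  model structure exists. Then its fibrant objects are the locally
  fibrant categories, and a functor with fibrant target is a fibration
  if and only if it is a naive fibration. If $\Ss$ is right proper, the
  same is true for an arbitrary target.
\end{thm}

The last statement can fail without right properness. For existence,
call $\Ss$ {\em admissible} if enriched categories on each fixed set of
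objects, and right modules over each small enriched category, have
model structures with weak equivalences and fibrations detected in
$\Ss$. This holds under the assumptions of Lurie, of Berger and
Moerdijk, and of Muro (see \S\ref{sec:model}).

\begin{thm}
\label{thm:exist}
  Let $\Ss$ be a monoidal model category.
  \begin{enumerate}
  \item If $\Ss$ is admissible and right proper, the Dwyer--Kan model
    structure exists.
  \item If $\Ss$ is combinatorial, it exists if and only if $\Ss$ is
    admissible, and it is then combinatorial.
  \item If $\Ss$ is admissible, it exists if and only if $\Ss$
    satisfies the solution set condition of Definition~\ref{def:ssc}.
  \end{enumerate}
\end{thm}

Our method is to study an enriched category through its modules. If
$\cC$ is cofibrant, any factorization of a map of $\cC$-modules into
pointwise acyclic cofibrations and fibrations can be made into a
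factorization of modules. We choose the middle term so that $f$ acts on
it by an isomorphism, and the Yoneda lemma then exhibits the
localization map as a retract of an acyclic cofibration. The proof of
Theorem~\ref{thm:main} does not use the simplicial case.

Moving algebraic structure along a map by lifting against its
endomorphism object is a well-known technique for operads and props;
see Rezk \cite{rezk}, Berger and Moerdijk \cite[3.5]{bm03}, and Fresse
\cite{fresse}. We handle the unit with the semicofibrant objects of
Lewis and Mandell \cite{lm}, and the generating acyclic cofibrations in
\S\ref{sec:model} are Muro's.

\section{Enriched categories}
\label{sec:enriched}

Throughout, $\Ss$ is a monoidal model category as in
\cite[4.2.6]{hovey}. It has functorial factorizations, is closed on both
sides, and satisfies the pushout-product and unit axioms. We fix the
following notation.

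\begin{itemize}
\item The unit is $\I$, and $\I_c \to \I$ is a cofibrant replacement.
  The right adjoints of $- \otimes X$ and $X \otimes -$ are $[X,-]$ and
  $\{X,-\}$. By the unit axiom, $Y \to [\I_c,Y]$ is a weak equivalence
  for fibrant $Y$.
\item For $i\co X \to X'$ and $p\co Y \to Y'$ we write
  \[
  \langle i,p\rangle \co [X',Y] \to [X,Y] \times_{[X,Y']} [X',Y'].
  \]
  A map $e$ lifts against $\langle i,p\rangle$ if and only if the
  pushout-product $e \boxtimes i$ lifts against $p$.
\item An object $X$ is {\em semicofibrant} if $-\otimes X$ is a left
  Quillen functor. The semicofibrant objects include $\I$, are closed
  under coproducts, and include the target of any cofibration with
  semicofibrant source.
\end{itemize}

We will use two standard facts about model categories. The base change
of a weak equivalence between fibrant objects along a fibration is a
weak equivalence \cite[13.1.2]{hirschhorn}. A cofibration is acyclic if
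it lifts against all fibrations between fibrant objects \cite[7.14]{jt}.

Composition in an enriched category is written $\cC(y,z) \otimes
\cC(x,y) \to \cC(x,z)$, and a {\em morphism} is a map $\I \to
\cC(x,y)$. The category $\Cat_\Ss$ is complete and cocomplete, and is
locally presentable if $\Ss$ is \cite{bcsw,kl}. A {\em $\cC$-module} is
a family of objects $M(x)$ with a unital and associative action
$\cC(x,y) \otimes M(x) \to M(y)$, or equivalently an enriched functor
$\cC \to \Ss$. Right modules are defined similarly. By the Yoneda lemma,
module maps $\cC(x,-) \to M$ correspond to points $\I \to M(x)$.

The functor $\Ss \to h\Ss$ to the homotopy category is lax monoidal for
the derived product \cite[4.3.2]{hovey}. It thus takes $\cC$ and its
modules to an $h\Ss$-enriched category and modules over it. The
underlying ordinary category is $h\cC$, with $h\cC(x,y) =
h\Ss(\I,\cC(x,y))$. This has three consequences.

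\begin{itemize}
\item[(H1)] A morphism which is invertible in $h\cC$ acts by a weak
  equivalence on every left or right $\cC$-module.
\item[(H2)] If two points $\I \to M(x)$ agree in $h\Ss$, then so do the
  maps $\cC(x,y) \to M(y)$ which they classify.
\item[(H3)] If the mapping objects of $\cC$ are fibrant, a map $\I_c \to
  \cC(x,y)$ represents an isomorphism in $h\cC$ if and only if the
  induced maps $\cC(y,z) \to [\I_c,\cC(x,z)]$ are weak equivalences for
  all $z$.
\end{itemize}

An enriched category or functor has a property {\em locally} if it has
that property on each mapping object. We use the following classes of
maps in $\Cat_\Ss$.

\begin{itemize}
\item A {\em weak equivalence} is a local weak equivalence which is
  essentially surjective on homotopy categories. These are the functors
  which become equivalences of $h\Ss$-enriched categories, so they are
  closed under retracts and have the two-out-of-six property.
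\item An {\em acyclic fibration} is a local acyclic fibration which is
  surjective on objects.
\item A {\em cofibration} is a functor with the left lifting property
  against acyclic fibrations. It is {\em acyclic} if it is also a weak
  equivalence.
\item A {\em fibration} is a functor with the right lifting property
  against acyclic cofibrations.
\end{itemize}

When these classes form a model structure (for which we do not require
functorial factorizations), it is the {\em Dwyer--Kan model structure}.
They agree with the classes in \cite{lurie,lawson,bm13,muro} under the
assumptions made there.

For a small category $W$, let $W_\Ss$ be the enriched category with
$W_\Ss(x,y) = \coprod_{W(x,y)} \I$. An enriched functor out of $W_\Ss$ is
an ordinary functor from $W$ to the underlying category of the target.
In particular, $W_\Ss$-modules are diagrams $W \to \Ss$. We write $[0]$
for the terminal category and $[1]$ for the category $0 \to 1$.

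\begin{defn}
  Given a functor $W_\Ss \to \cC$ and a set $\Sigma$ of morphisms of
  $W$, the {\em localization} $\cC\loc{\Sigma}$ is the pushout of $\cC
  \leftarrow W_\Ss \to W[\Sigma^{-1}]_\Ss$.
\end{defn}

The localization has the same objects as $\cC$, and a functor out of it
is a functor out of $\cC$ which takes $\Sigma$ to isomorphisms.

A cofibration $W_\Ss \to \cC$ is injective on objects, as we see by
lifting against categories whose mapping objects are all terminal. If we
add the remaining objects of $\cC$ to $W$ as isolated objects, the
localization is unchanged. The functor also remains a cofibration,
because an acyclic fibration over $\cC$ with chosen lifts of all objects
can be replaced by the full subcategory on those lifts. {\em We will
therefore assume that a cofibration $W_\Ss \to \cC$ is the identity on
objects.}

\section{Modules}
\label{sec:modules}

All of our arguments rest on one construction.

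\begin{defn}
\label{def:end}
  Let $N\co \cC \to \cM$ be an enriched functor, where $\cM$ may be
  large. Suppose we are given a family of objects $c_o$ of $\cC$ and
  morphisms $p_o\co P_o \to N(c_o)$ of $\cM$, indexed by a set $O$. The
  {\em endomorphism category} $\End(p)$ has object set $O$ and mapping
  objects
  \[
  \End(p)(o,o') = \cC(c_o,c_{o'}) \times_{\cM(P_o,N(c_{o'}))}
  \cM(P_o,P_{o'}).
  \]
  Units and composition are defined on each factor, so that there are
  functors from $\End(p)$ to $\cC$ and to $\cM$.
\end{defn}

A map $K \to \End(p)(o,o')$ is a pair $(c,b)$ with $pb = cp$. If
$(c',b')$ is a composable pair defined on $K'$, then $pb'b = c'pb =
c'cp$ as maps out of $K' \otimes K$. Thus composition is well defined,
and no symmetry is involved. If $\cM = \Ss$ and $O$ is the set of
objects of $\cC$, a section of $\End(p) \to \cC$ is exactly a module
structure on $P$ for which $p$ is a module map.

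For the rest of this section we fix a cofibration $W_\Ss \to \cC$.

\begin{lem}
\label{lem:transfer}
  Let $M \to N$ be a map of $\cC$-modules, and let $M \xrightarrow{i} P
  \xrightarrow{p} N$ be a factorization of the underlying map of
  $W$-diagrams. Suppose that $\langle i_y,p_z\rangle$ is an acyclic
  fibration for all $y$ and $z$. Then the diagram $P$ extends to a
  $\cC$-module for which $i$ and $p$ are module maps.
\end{lem}

\begin{proof}
  Since $pi$ is a module map, the formula $c \mapsto (ic,cp)$ defines a
  map
  \[
  \cC(y,z) \to [M(y),P(z)] \times_{[M(y),N(z)]} [P(y),N(z)].
  \]
  Let $\End(i,p)(y,z) \to \cC(y,z)$ be the base change of $\langle
  i_y,p_z\rangle$ along it. Its source represents the pairs $(c,b)$ with
  $pb = cp$ and $bi = ic$. Both equations hold for units and are
  preserved by composition, so we obtain an enriched category and an
  acyclic fibration $\End(i,p) \to \cC$. The diagram structure of $P$ is
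  a lift $W_\Ss \to \End(i,p)$. This extends to a section defined on
  $\cC$, which is the required module structure.
\end{proof}

\begin{lem}
\label{lem:projective}
  For each object $x$, the map of $W$-diagrams $W_\Ss(x,-) \to \cC(x,-)$
  has the left lifting property against pointwise acyclic fibrations.
\end{lem}

\begin{proof}
  After a base change, we must show that a pointwise acyclic fibration
  $p\co P \to \cC(x,-)$ under $W_\Ss(x,-)$ has a section under
  $W_\Ss(x,-)$. By functorial factorization we may assume that each
  $W_\Ss(x,y) \to P(y)$ is a cofibration. Then $P(y)$ is semicofibrant,
  and so $[P(y),p_z]$ is an acyclic fibration.
  Lemma~\ref{lem:transfer}, applied with $M$ the initial module, makes
  $p$ into a map of $\cC$-modules. The given point $\I \to P(x)$ lies
  over $\id_x$, and the module map $\cC(x,-) \to P$ that it classifies
  is the section we want.
\end{proof}

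\begin{lem}
\label{lem:retract}
  Let $\Sigma$ be a set of morphisms of $W$. Suppose that the map $j\co
  \cC(x,-) \to \cC\loc{\Sigma}(x,-)$ is a composite of $\cC$-module maps
  \[
  \cC(x,-) \xrightarrow{i} P \xrightarrow{p} \cC\loc{\Sigma}(x,-),
  \]
  where $\Sigma$ acts on $P$ by isomorphisms. Then $j$ is a retract of
  $i$.
\end{lem}

\begin{proof}
  Form $\End(p)$ over $\cC\loc{\Sigma}$. The functor $\cC \to \End(p)$
  given by the action on $P$ takes $\Sigma$ to isomorphisms, so it
  extends to a section of $\End(p) \to \cC\loc{\Sigma}$. Hence $p$ is a
  map of $\cC\loc{\Sigma}$-modules. Let $s\co \cC\loc{\Sigma}(x,-) \to P$
  be classified by the point $i(\id_x)$. The Yoneda lemma for $\cC$
  gives $sj = i$, and the Yoneda lemma for $\cC\loc{\Sigma}$ gives $ps =
  \id$.
\end{proof}

\section{The invertibility hypothesis}
\label{sec:invert}

The three lemmas above are enough for the main theorem.

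\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By our convention, $W$ has the objects of $\cC$ and a single
  nonidentity morphism $f\co 0 \to 1$. The functor $\cC \to \cC\loc{f}$
  is the identity on objects, so we must show that for each $x$ the map
  \[
  j\co M = \cC(x,-) \to N = \cC\loc{f}(x,-)
  \]
  is a pointwise weak equivalence. Suppose first that $x \neq 1$.

  We claim that $M(f)\co M(0) \to M(1)$ is an acyclic cofibration. It is
  a weak equivalence by (H1). Factor it as a cofibration $M(0) \to
  M'(1)$ followed by an acyclic fibration, and put $M'(y) = M(y)$ for $y
  \neq 1$. Then $M' \to M$ is a pointwise acyclic fibration of
  $W$-diagrams, and $\id_x$ lifts to $M'(x) = M(x)$. By
  Lemma~\ref{lem:projective} it has a section. Therefore $M(f)$ is a
  retract of the cofibration $M'(f)$, which proves the claim.

  For each $y \neq 0$, factor $j_y$ as an acyclic cofibration $i_y\co
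  M(y) \to P(y)$ followed by a fibration $p_y\co P(y) \to N(y)$.
  Complete this to a factorization of $W$-diagrams by setting
  \[
  P(0) = P(1), \qquad P(f) = \id, \qquad i_0 = i_1 \circ M(f), \qquad
  p_0 = N(f)^{-1} \circ p_1.
  \]
  The map $p_0$ is a fibration, and $i_0$ is an acyclic cofibration by
  the claim. By the pushout-product axiom, Lemma~\ref{lem:transfer}
  applies and makes $i$ and $p$ into maps of $\cC$-modules. Since $f$
  acts invertibly on $P$, Lemma~\ref{lem:retract} shows that $j$ is a
  retract of $i$. It is therefore a pointwise acyclic cofibration.

  Finally, for any $y$, precomposition with $f$ gives a weak equivalence
  $\cC(1,y) \to \cC(0,y)$ by (H1), and an isomorphism $\cC\loc{f}(1,y)
  \to \cC\loc{f}(0,y)$. The case $x = 1$ follows from the case $x = 0$.
\end{proof}

We note that the cofibration in the statement cannot be replaced by an
arbitrary functor. Over a field $k$, let $V = k \oplus U$, where $U$ is
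a countably infinite sum of acyclic complexes $k \to k$ in degrees $1$
and $0$. Let $\cC$ be the differential graded category on two copies of
$V$, and let $f$ be the map from one to the other given by the
projection onto $k$. This is a homotopy equivalence. There are graded
maps $a,b\co V \to V$ with $ba = \id$ and $fa = 0$, and so all mapping
complexes of $\cC\loc{f}$ are zero. Those of $\cC$ have homology $k$.

\section{Localization at diagrams}
\label{sec:diagrams}

In general a localization identifies morphisms, so we cannot expect it
to be a local cofibration. We will need a form of the preceding argument
in which $i$ is only a weak equivalence. The first step is a lemma which
is immediate when the unit is cofibrant (compare \cite{lm}).

\begin{lem}
\label{lem:semi}
  Let $X$ and $X'$ be semicofibrant.
  \begin{enumerate}
  \item The map $\I_c \otimes X \to X$ is a weak equivalence.
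  \item Let $X \amalg X' \to T$ be a cofibration whose restriction $i\co
    X \to T$ is a weak equivalence. Then $\langle i,p\rangle$ is an
    acyclic fibration for every fibration $p$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose an acyclic fibration $X_c \to X$ with $X_c$ cofibrant. As $\I_c
  \otimes X$ is cofibrant, its map to $X$ lifts to a map $\ell\co \I_c
  \otimes X \to X_c$. Consider
  \[
  \I_c \otimes \I_c \otimes X \xrightarrow{1 \otimes \ell} \I_c \otimes
  X_c \to \I_c \otimes X \to X.
  \]
  The composite of the first two maps is obtained by applying $-\otimes
  X$ to the weak equivalence $\I_c \otimes \I_c \to \I_c \otimes \I$ of
  cofibrant objects. The composite of the last two is a weak equivalence
  by the unit axiom. The first statement follows by two-out-of-six.

  The map $i$ is a pushout of $\emptyset \to X'$ followed by a
  cofibration. Hence $\langle i,p\rangle$ is a fibration for every
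  fibration $p$, and $e \boxtimes i$ is a cofibration for every
  cofibration $e$. By the first statement $\I_c \otimes i$ is a weak
  equivalence of cofibrant objects, and therefore so is $K \otimes \I_c
  \otimes i$ for cofibrant $K$. Applying $-\otimes X$ and $-\otimes T$
  to $K \otimes \I_c \to K$, we see that $K \otimes i$ is a weak
  equivalence. By adjunction in $h\Ss$, the fibration $[T,Y] \to [X,Y]$
  is then acyclic for every fibrant $Y$. Two-out-of-three shows that
  $\langle i,p\rangle$ is acyclic when $p$ is a fibration between
  fibrant objects. Thus the cofibration $e \boxtimes i$ lifts against
  all such $p$, and so it is acyclic. This is equivalent to the second
  statement.
\end{proof}

Fix a cofibration $W_\Ss \to \cC$, a set $\Sigma$ of morphisms of $W$,
and an object $x$. As before, write $j\co M \to N$ for $\cC(x,-) \to
\cC\loc{\Sigma}(x,-)$. For $X\co W^{op} \to \Ss$, let $X \otimes_W M$ be
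the coend $\int^{v} X(v) \otimes M(v)$.

\begin{lem}
\label{lem:flat}
  The functor $- \otimes_W M$ takes pointwise cofibrations to
  cofibrations and pointwise acyclic cofibrations to acyclic
  cofibrations. If $X$ is pointwise semicofibrant, then $X \otimes_W M$
  is semicofibrant. In particular, each $M(y)$ is semicofibrant.
\end{lem}

\begin{proof}
  Let $X \to X'$ be a pointwise cofibration and $Y \to Y'$ a fibration,
  one of them acyclic. Then $\{X',Y\} \to \{X,Y\} \times_{\{X,Y'\}}
  \{X',Y'\}$ is a pointwise acyclic fibration of $W$-diagrams. Since $X
  \otimes_W W_\Ss(x,-) = X(x)$, the adjoint form of
  Lemma~\ref{lem:projective} says that
  \[
  X'(x) \amalg_{X(x)} (X \otimes_W M) \to X' \otimes_W M
  \]
  lifts against $Y \to Y'$. So does $X(x) \to X'(x)$, and hence so does
  $X \otimes_W M \to X' \otimes_W M$. This proves the first statement.
  The others follow from the identities $K \otimes (X \otimes_W M) = (K
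  \otimes X) \otimes_W M$ and $M(y) = W_\Ss(-,y) \otimes_W M$.
\end{proof}

\begin{prop}
\label{prop:criterion}
  Suppose that $j$ factors, as a map of $W$-diagrams, as $M
  \xrightarrow{g} P \xrightarrow{p} N$, where $g$ is a pointwise weak
  equivalence, $P$ is pointwise semicofibrant, and $\Sigma$ acts on $P$
  by isomorphisms. Then $j$ is a pointwise weak equivalence.
\end{prop}

\begin{proof}
  By functorial factorization, which keeps the action of $\Sigma$
  invertible, we may assume that $p$ is a pointwise fibration. Next,
  factor $(g,\id)$ as a pointwise cofibration followed by a pointwise
  acyclic fibration:
  \[
  M \amalg P \xrightarrow{(i,k)} T \xrightarrow{r} P.
  \]
  Both $i$ and $k$ are pointwise weak equivalences. Let $\cF =
  \End(i,pr)$ be the category from the proof of
  Lemma~\ref{lem:transfer}. By Lemma~\ref{lem:semi}, $\cF \to \cC$ is an
  acyclic fibration. Let $\cE$ be the enriched category whose mapping
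  objects represent the triples $(c,b,t)$ with $(c,b)$ in $\End(p)$,
  $(c,t)$ in $\cF$, and $tk = kb$. We claim that $\cE \to \cC$ is an
  acyclic fibration.

  Fix $y$ and $z$, and for $Y = P$ or $T$ put
  \[
  H(Y) = \cC(y,z) \times_{[P(y),N(z)]} [P(y),Y(z)].
  \]
  Then $\cE(y,z) = H(P) \times_{H(T)} \cF(y,z)$. Since $P(y)$ is
  semicofibrant, $H(P)$ and $H(T)$ are fibrant objects over $\cC(y,z)$,
  and $r_*\co H(T) \to H(P)$ is an acyclic fibration. Its section $k_*$
  is therefore a weak equivalence. The map $\cF(y,z) \to H(T)$ is a base
  change of $\langle (i,k)_y,(pr)_z\rangle$, so it is a fibration. It
  follows that $\cE(y,z) \to H(P)$ is a fibration and, working in the
  model category of objects over $\cC(y,z)$, that $\cE(y,z) \to
  \cF(y,z)$ is a weak equivalence. This proves the claim.

  The diagram structures give a functor $W_\Ss \to \cE$, which extends
  to a section over $\cC$. This makes $P$ and $T$ into $\cC$-modules for
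  which $i$, $k$ and $p$ are module maps, although $g$ and $r$ need not
  be. Let $g'\co M \to P$ be the module map classified by $g(\id_x)$, so
  that $pg' = j$. The module maps $kg'$ and $i$ are classified by points
  of $T(x)$ with the same image under the weak equivalence $r_x$. By
  (H2) they agree pointwise in $h\Ss$, and so $g'$ is a pointwise weak
  equivalence. By Lemma~\ref{lem:retract}, $j$ is a retract of $g'$.
\end{proof}

We now recall the simplicial localization. Factor the inclusion of $[1]$
into the free isomorphism $[1]^\sim$ as a cofibration $[1] \to \cI$
followed by a weak equivalence, in simplicial categories with two
objects. The model category of simplicial categories is left proper
\cite[A.3.2.4]{lurie}, so the homotopy-universal way to invert $\Sigma$
is the pushout
\[
\cL = W \amalg_{\coprod_\Sigma [1]} \textstyle\coprod_\Sigma \cI.
\]
We use this as our model of the simplicial localization. The functor $W
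\to \cL$ is a cofibration, and $\pi_0 \cL = W[\Sigma^{-1}]$.

Restriction along $W \to \cL$ is fully faithful on homotopy categories
of simplicial presheaves, and its essential image consists of the
presheaves which take $\Sigma$ to weak equivalences (\cite{dk87}; see
also \cite[\S 2.3]{tv}). Its derived left adjoint preserves
representables. Consequently the unit $W(-,y) \to \cL(-,y)$ is a {\em
$\Sigma$-local equivalence}: a weak equivalence in the left Bousfield
localization at the maps $W(-,\sigma)$ for $\sigma \in \Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Write $W' = W[\Sigma^{-1}]$, and assume the first condition. Then $\cL
  \to W'$ is a weak equivalence, so each $W(-,y) \to W'(-,y)$ is a
  $\Sigma$-local equivalence. Given $W_\Ss \to \cC$ as in the second
  condition and an object $x$, the map $j\co M \to N$ factors through
  the left Kan extension
  \[
  P(y) = W'_\Ss(-,y) \otimes_W M.
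  \]
  This diagram inverts $\Sigma$, and is pointwise semicofibrant by
  Lemma~\ref{lem:flat}. By Proposition~\ref{prop:criterion}, it is
  enough to show that each $M(y) \to P(y)$ is a weak equivalence.

  A cosimplicial frame on $\I_c$ gives a left Quillen functor $|-|$ from
  simplicial sets to $\Ss$ with $|\Delta^0| = \I_c$ \cite[Ch.~5]{hovey};
  it need not be monoidal. By Lemma~\ref{lem:flat}, $\Phi(X) = |X|
  \otimes_W M$ is a left Quillen functor on simplicial presheaves on
  $W$, with the injective model structure. We have $\Phi(W(-,y)) = \I_c
  \otimes M(y)$, so (H1) and Lemma~\ref{lem:semi} show that $\Phi$ takes
  each $W(-,\sigma)$ to a weak equivalence. As all presheaves are
  cofibrant, $\Phi$ takes every $\Sigma$-local equivalence to a weak
  equivalence \cite[3.3.18]{hirschhorn}. In particular $\I_c \otimes
  M(y) \to \I_c \otimes P(y)$ is a weak equivalence, and by
  Lemma~\ref{lem:semi} so is $M(y) \to P(y)$.

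  Conversely, apply the second condition to the cofibration of
  simplicial categories $W \to \cL$. It says that $\cL \to
  \cL\loc{\Sigma}$ is a weak equivalence. The functor $W' \to
  \cL\loc{\Sigma}$ is a pushout of a coproduct of copies of the
  cofibration $[1]^\sim \to \cI\loc{f}$, which is acyclic by
  Theorem~\ref{thm:main}. Hence $\cL$ is weakly equivalent to the
  ordinary category $W'$.
\end{proof}

\section{Fibrations}
\label{sec:fibrations}

Naive fibrations are closed under composition and retracts. A functor is
an acyclic fibration if and only if it is both a naive fibration and a
weak equivalence, because an essentially surjective isofibration is
surjective on objects.

\begin{lem}
\label{lem:pullback}
  Let $\cX \to \cY$ be a naive fibration and $\cB \to \cY$ a functor
  between locally fibrant categories. Then $\cX \times_\cY \cB \to \cB$
  is a naive fibration.
\end{lem}

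\begin{proof}
  It is certainly a local fibration. Let $(x,b)$ be an object of the
  pullback, and let $v\co \I_c \to \cB(b,b')$ represent an isomorphism.
  The image of $v$ in $h\cY$ lifts to an isomorphism $x \to x'$ in
  $h\cX$. By homotopy lifting, this has a representative $u\co \I_c \to
  \cX(x,x')$ with the same image in $\cY$ as $v$. The map associated to
  $(u,v)$ in (H3) is the pullback of the maps associated to $u$, to $v$,
  and to their common image. These three form a weak equivalence between
  cospans of fibrant objects in which one leg is a fibration, so their
  pullback is a weak equivalence. Hence $(u,v)$ represents an
  isomorphism.
\end{proof}

The next result takes the place of a path object. Its first case is a
form of the coherence axiom, which Berger and Moerdijk prove for
adequate $\Ss$ with cofibrant unit \cite[\S 2]{bm13}. A model structure
on modules is {\em projective} if its weak equivalences and fibrations
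are pointwise.

\begin{prop}
\label{prop:path}
  Let $F\co \cA \to \cZ$ be a functor with locally fibrant target.
  Suppose either that $\cA = [0]_\Ss$, or that $F$ is a local fibration
  and right $\cA$-modules have a projective model structure. Then $F$
  factors as a weak equivalence followed by a naive fibration.
\end{prop}

\begin{proof}
  In either case the category $\cM$ of right $\cA$-modules has a
  projective model structure; in the first case $\cM = \Ss$. The
  category $\Ss$ acts on $\cM$ by $(K \otimes P)(a) = K \otimes P(a)$,
  and the right adjoints $\cM(P,-)$ of the functors $-\otimes P$ enrich
  $\cM$ in $\Ss$. The action is a Quillen bifunctor, because its other
  right adjoint $\{K,-\}$ is computed pointwise. We have $\cM(K \otimes
  \cA(-,a),Y) = [K,Y(a)]$. Let $N\co \cZ \to \cM$ be the enriched
  functor $N(z) = \cZ(F-,z)$, whose values are fibrant.

  Let $O$ be the set of triples $o = (a,z,u)$, where $u\co Fa \to z$ is
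  an isomorphism in $h\cZ$. Represent $u$ by a map $K_o \to \cZ(Fa,z)$.
  For the triples $o_a = (a,Fa,\id)$ we take $K_o = \I$ and the identity
  morphism, and otherwise we take $K_o = \I_c$. Factor the resulting
  module map as an acyclic cofibration followed by a fibration:
  \[
  K_o \otimes \cA(-,a) \to P_o \xrightarrow{p_o} N(z).
  \]
  In the second case of the statement we may, and do, choose $P_{o_a} =
  \cA(-,a)$. Put $\cE = \End(p)$. The functor $\cM(P_o,-)$ preserves
  fibrations, since $[K_o,-]$ does and the first map above is a
  cofibration. Hence $\cE \to \cZ$ is a local fibration.

  For a fibrant module $Y$, the map $\cM(P_o,Y) \to [K_o,Y(a)]$ is an
  acyclic fibration. Let $o' = (a',z',u')$. By (H3) and
  two-out-of-three, $\cZ(z,z') \to \cM(P_o,N(z'))$ is a weak equivalence
  of fibrant objects. Its base change $\cE(o,o') \to \cM(P_o,P_{o'})$
  along a fibration is then a weak equivalence, and therefore so is
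  \begin{equation}
  \label{eq:corep}
  \cE(o,o') \to [K_o,P_{o'}(a)].
  \end{equation}

  For fixed $a$, the objects $P_{o'}(a)$ form an $\cE$-module, and so
  $o' \mapsto h\Ss(\I,P_{o'}(a))$ is a functor $h\cE \to \Set$. By
  \eqref{eq:corep}, every triple $o$ with first entry $a$ corepresents
  this functor, with universal element the class of $K_o \to P_o(a)$.
  There is thus an isomorphism $w_o\co o_a \to o$ in $h\cE$ matching the
  universal elements. These elements lie over $\id_{Fa}$ and $u$, so
  $w_o$ lies over $u$. Given an isomorphism $v\co z \to z'$ in $h\cZ$,
  the isomorphism $w_{(a,z',vu)} \circ w_o^{-1}$ lifts $v$ and has
  source $o$. Hence $\cE \to \cZ$ is a naive fibration.

  In the second case $\cE(o_a,o_{a'}) = \cA(a,a')$, so $a \mapsto o_a$
  is a fully faithful lift of $F$. In the first case the unit $\I \to
  \cE(o_0,o_0)$ is a weak equivalence, since its composite with
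  \eqref{eq:corep} is the acyclic cofibration $\I \to P_{o_0}$. In both
  cases the isomorphisms $w_o$ show that $\cA \to \cE$ is a weak
  equivalence.
\end{proof}

\begin{prop}
\label{prop:lifting}
  Suppose that every functor with locally fibrant target factors as a
  weak equivalence followed by a naive fibration. Then a cofibration is
  acyclic if and only if it lifts against all naive fibrations with
  locally fibrant target.
\end{prop}

\begin{proof}
  Consider a lifting problem between an acyclic cofibration $\cA \to
  \cB$ and a naive fibration $\cX \to \cY$ with $\cY$ locally fibrant.
  Use the assumption to factor $\cB \to \cB' \to \cY$, and then to factor
  $\cA \to \cE \to \cX \times_\cY \cB'$. The composite $\cE \to \cB'$ is
  a naive fibration by Lemma~\ref{lem:pullback} and a weak equivalence
  by two-out-of-three, so it is an acyclic fibration. A lift $\cB \to
  \cE$ under $\cA$ solves the original problem.

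  Conversely, suppose that $\cA \to \cB$ has the lifting property.
  Factoring the map from $\cB$ to the terminal category gives a weak
  equivalence $\cB \to \cB'$ with $\cB'$ locally fibrant. Factor $\cA
  \to \cE \to \cB'$ and choose a lift $\cB \to \cE$. Now apply
  two-out-of-six to $\cA \to \cB \to \cE \to \cB'$.
\end{proof}

For $K \in \Ss$, let $[1]_K$ be the enriched category freely generated
by a mapping object $K$ from $0$ to $1$. If $K \to K'$ is an acyclic
cofibration then so is $[1]_K \to [1]_{K'}$, and hence every fibration
is a local fibration.

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
  Let $p\co \cX \to \cY$ be a fibration with $\cY$ locally fibrant, and
  let $x$ be an object of $\cX$. By Proposition~\ref{prop:path}, the
  functor $[0]_\Ss \to \cY$ classifying $px$ factors as a weak
  equivalence $[0]_\Ss \to \cE$ followed by a naive fibration. Factoring
  once more, we may assume that $[0]_\Ss \to \cE$ is an acyclic
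  cofibration. There is then a lift $\cE \to \cX$ taking $0$ to $x$. Any
  isomorphism in $h\cY$ with source $px$ lifts to one in $h\cE$ with
  source $0$, and hence to one in $h\cX$ with source $x$. Thus $p$ is a
  naive fibration.

  The factorizations of the model structure now verify the assumption of
  Proposition~\ref{prop:lifting}, and so every naive fibration with
  locally fibrant target is a fibration. Taking the target to be
  terminal identifies the fibrant objects.

  Now let $\Ss$ be right proper and let $p\co \cX \to \cY$ be any
  functor. Every functor factors as a weak equivalence which is
  bijective on objects, followed by a local fibration: take an acyclic
  cofibration followed by a fibration, and discard the new objects.
  Choose such a weak equivalence $\cY \to \cY'$ with $\cY'$ locally
  fibrant. Given a factorization $\cX \to \cX' \to \cY'$ into a weak
  equivalence and a fibration, put $\cX'' = \cX' \times_{\cY'} \cY$. By
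  right properness, $\cX'' \to \cX'$ is a weak equivalence which is
  bijective on objects. Hence $\cX \to \cX''$ is a weak equivalence, and
  $\cX'' \to \cY$ is both a fibration and a naive fibration. Factoring
  $\cX \to \cX''$, we can write $p$ as an acyclic cofibration followed
  by a naive fibration. If $p$ is a fibration it is a retract of the
  latter, and so is a naive fibration.

  Conversely, let $p$ be a naive fibration. Choose $\cX \to \cX'$ to be
  bijective on objects and $\cX' \to \cY'$ to be a local fibration. The
  latter is then a naive fibration with fibrant target, hence a
  fibration, and the previous paragraph applies. Factor $\cX \to \cX
  \times_\cY \cX''$ as a weak equivalence $\cX \to \cT$, bijective on
  objects, followed by a local fibration. Since $p$ is a local
  fibration, $\cT \to \cX''$ is an acyclic fibration. Therefore $\cT \to
  \cY$ is a fibration, and $p$ is a retract of it.
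\end{proof}

We note that the last statement of the theorem can fail without right
properness, even under Lurie's assumptions. Let $\Ss$ be the poset of
subsets of $\mathbb N$, with $X \otimes Y = X + Y$ and unit $\{0\}$.
Write $\bar X$ for the downward closure of $X$. Declare every inclusion
$X \subset Y$ to be a cofibration, a weak equivalence if $\bar X = \bar
Y$, and a fibration if $X = \bar X \cap Y$. The factorization $X \subset
\bar X \cap Y \subset Y$ makes this a model structure, and it is
monoidal because $\overline{X+Y}$ depends only on $\bar X$ and $\bar Y$.
It is combinatorial and unions preserve weak equivalences, so the
Dwyer--Kan model structure exists by \cite[A.3.2.4]{lurie}.

Let $\cY$ have objects $0$ and $1$, with $\cY(i,j)$ the set of natural
numbers congruent to $i-j$ modulo $2$. The two objects are isomorphic in
$h\cY$, so the inclusion $[0]_\Ss \to \cY$ is not a naive fibration.
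However, it is a fibration. Given a lifting problem against an acyclic
cofibration $\cA \to \cB$, all mapping objects of $\cA$, and hence of
$\cB$, lie in $\{0\}$. For every $b$ in $\cB$ there is an $a$ in $\cA$
with $\cB(a,b) = \{0\}$. As $0 \notin \cY(0,1)$, the functor $\cB \to
\cY$ factors through $[0]_\Ss$.

\section{Model structures}
\label{sec:model}

Write $\Cat_{\Ss,O}$ for the category of enriched categories with object
set $O$ and functors which are the identity on objects. Its {\em local
model structure}, if it exists, has the local weak equivalences and
local fibrations. It exists under the assumptions of Berger and Moerdijk
\cite[\S 1]{bm13} and under those of Muro \cite[\S 3]{muro}. In these
settings the other half of admissibility is automatic.

\begin{lem}
\label{lem:admissible}
  Suppose that $\Ss$ is combinatorial, or adequate in the sense of
  \cite[1.1]{bm13}. If every $\Cat_{\Ss,O}$ has a local model structure,
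  then $\Ss$ is admissible.
\end{lem}

\begin{proof}
  In both cases $\Ss$ is cofibrantly generated and the small object
  argument applies to right modules over any $\cA$. By Kan's transfer
  theorem \cite[11.3.2]{hirschhorn}, it suffices to show that a module
  map $M \to M'$ which lifts against pointwise fibrations is a pointwise
  weak equivalence. Let $\cA_M$ be obtained by adding an object $*$ to
  $\cA$, with $\cA_M(a,*) = M(a)$, $\cA_M(*,a) = \emptyset$ and
  $\cA_M(*,*) = \I$. An extension of a functor $F\co \cA \to \cX$ to
  $\cA_M$ is an object $x$ together with a module map $M \to \cX(F-,x)$.
  Hence $\cA_M \to \cA_{M'}$ lifts against local fibrations, and so it
  is a local weak equivalence.
\end{proof}

We regard a monoid $R$ in $\Ss$ as a category with one object $0$, and
write $R_+ = R \amalg [0]_\Ss$, with objects $0$ and $1$.

\begin{defn}
\label{def:ssc}
  Let $\Ss$ be admissible. For a map $R_+ \to \cZ$ in
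  $\Cat_{\Ss,\{0,1\}}$, let $\cD(R,\cZ)$ be the model category of
  objects under $R_+$ and over $\cZ$. An object $\cI$ of $\cD(R,\cZ)$ is
  an {\em interval} if $R \to \cI$ is a weak equivalence in $\Cat_\Ss$.
  We say that $\Ss$ satisfies the {\em solution set condition} if, for
  each $R_+ \to \cZ$, the intervals form only a set of isomorphism
  classes in the homotopy category of $\cD(R,\cZ)$.
\end{defn}

By two-out-of-three, every map between intervals is a weak equivalence,
and an object weakly equivalent to an interval is an interval. We do not
know an admissible $\Ss$ for which the condition fails.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
  We start with some observations which hold for every admissible $\Ss$.
  By pulling a lifting problem back to a fixed set of objects, we see
  that cofibrations in $\Cat_{\Ss,O}$ are cofibrations in $\Cat_\Ss$,
  and that acyclic cofibrations in $\Cat_{\Ss,O}$ lift against all local
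  fibrations. Any functor $\cA \to \cY$ factors as a cofibration
  followed by an acyclic fibration: add to $\cA$ one copy of $[0]_\Ss$
  for each object of $\cY$, pull $\cY$ back to the resulting set of
  objects, and factor there.

  Similarly, any functor factors as a weak equivalence followed by a
  local fibration. Proposition~\ref{prop:path} therefore verifies the
  assumption of Proposition~\ref{prop:lifting}. It follows that naive
  fibrations with locally fibrant target are fibrations, and that
  acyclic cofibrations are closed under coproducts, pushouts and
  transfinite composition.

  By the retract argument, a fibration which is a weak equivalence is an
  acyclic fibration. The model structure thus exists as soon as every
  functor $F\co \cA \to \cY$ factors as a weak equivalence followed by a
  fibration.

  \medskip
  {\em The right proper case.} Choose a fibrant replacement $\cY \to
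  \cY'$ with the same objects, and factor $\cA \to \cE \to \cY'$ as a
  weak equivalence followed by a naive fibration. The second map is a
  fibration. By right properness $\cE \times_{\cY'} \cY \to \cE$ is a
  weak equivalence, so $\cA \to \cE \times_{\cY'} \cY \to \cY$ is the
  required factorization.

  \medskip
  For the other cases we use a criterion. Let $J$ be a class of acyclic
  cofibrations, and call a local fibration a {\em $J$-fibration} if it
  has the right lifting property against $J$. Suppose that:
  \begin{itemize}
  \item[(i)] every functor factors as an acyclic cofibration which lifts
    against $J$-fibrations, followed by a $J$-fibration;
  \item[(ii)] a $J$-fibration which is a weak equivalence is surjective
    on objects.
  \end{itemize}
  If we factor an acyclic cofibration as in (i), the second factor is an
  acyclic fibration by (ii), and so the original map is a retract of the
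  first factor. Hence the $J$-fibrations are the fibrations, and the
  model structure exists.

  \medskip
  {\em The combinatorial case.} Suppose that the Dwyer--Kan model
  structure exists. Then relative cell complexes on the maps $[1]_K \to
  [1]_{K'}$, for $K \to K'$ a generating acyclic cofibration, are local
  weak equivalences. Kan's transfer theorem gives the local model
  structures, and $\Ss$ is admissible by Lemma~\ref{lem:admissible}.

  For the converse we choose $J$ as in \cite[\S 4]{muro}. For large
  regular $\lambda$ there is a fibrant replacement functor on $\Ss$
  preserving $\lambda$-filtered colimits \cite[2.3]{dugger}, and $\I_c$
  and a cylinder on it are $\lambda$-presentable. Thus $\cI \mapsto
  h\cI$ preserves $\lambda$-filtered colimits. As $\Cat_{\Ss,\{0,1\}}$
  is locally presentable, there is a set $G$ of categories $\cI$ in it
  with $0 \cong 1$ in $h\cI$, such that every category with this
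  property receives a map from a member of $G$. For $\cI \in G$, choose
  a cofibrant replacement of monoids $R \to \cI(0,0)$, and factor $R_+
  \to \cI' \to \cI$ as a cofibration and an acyclic fibration in
  $\Cat_{\Ss,\{0,1\}}$. Let $J$ consist of the acyclic cofibrations $R
  \to \cI'$, together with the maps $[1]_K \to [1]_{K'}$ above.

  The small object argument gives (i). For (ii), let $p\co \cX \to \cY$
  be a $J$-fibration and a weak equivalence, and let $y$ be an object of
  $\cY$. Choose $x$ with $px \cong y$ in $h\cY$, and a functor $\cI \to
  \cY$ from a member of $G$ taking $(0,1)$ to $(px,y)$. As $R$ is
  cofibrant, $R \to \cY(px,px)$ lifts to $\cX(x,x)$. Lifting against $R
  \to \cI'$ then produces an object over $y$. The model structure is
  combinatorial, since the cofibrations are generated by $\emptyset \to
  [0]_\Ss$ and the maps $[1]_K \to [1]_{K'}$ for $K \to K'$ a generating
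  cofibration.

  \medskip
  {\em The general case.} Suppose that the model structure exists. Given
  $R_+ \to \cZ$, factor $R \to \cE \to \cZ$ as an acyclic cofibration
  followed by a fibration. A cofibrant interval lifts to $\cE$, and so
  maps to a full subcategory of $\cE$ on two objects, which is again an
  interval. There is only a set of these, and the solution set condition
  follows.

  Conversely, assume the condition. Let $J$ be the class of all maps $R
  \to \cI$ where $\cI$ is a cofibrant interval in some $\cD(R,\cZ)$. These
  are acyclic cofibrations, and $J$ is closed under pushout along maps
  of monoids. For objects $y$ and $y'$ of $\cY$, write $\cY_{y,y'}$ for
  the pullback of $\cY$ to the object set $\{0,1\}$ along $(y,y')$. In
  the situation of (ii), with $px \cong y$, the category $\cY_{px,y}$ is
  itself an interval in $\cD(\cX(x,x),\cY_{px,y})$. Lifting against its
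  cofibrant replacement produces an object over $y$.

  To prove (i), let $\cA_0 = \cA$ and suppose that $F\co \cA_n \to \cY$
  has been constructed. For each $a$ in $\cA_n$ and $y$ in $\cY$, choose
  a cofibrant representative of each class of intervals in
  $\cD(\cA_n(a,a),\cY_{Fa,y})$. Attach all of these to $\cA_n$ to form
  $\cA_{n+1}$. Then factor $\mathrm{colim}_n\, \cA_n \to \cE \to \cY$ as
  an acyclic cofibration on a fixed set of objects followed by a local
  fibration. Each $\cA_n \to \cE$ is an acyclic cofibration which lifts
  against $J$-fibrations. It remains to show that $\cE \to \cY$ is a
  $J$-fibration.

  Consider a lifting problem against a map $R' \to \cI'$ in $J$, in
  which $0$ maps to $a \in \cA_n$ and $1$ maps to $y \in \cY$. After a
  pushout we may assume that $R' = \cE(a,a)$. Put $R = \cA_n(a,a)$ and
  $\cZ = \cY_{Fa,y}$. Since $R \to R'$ is a weak equivalence, $\cI'$ is
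  an interval in $\cD(R,\cZ)$; let $\cI \to \cI'$ be a cofibrant
  replacement there. An interval weakly equivalent to $\cI$ was attached
  in forming $\cA_{n+1}$. Let $e$ be its new object. Then $\cE_{a,e}$ is
  a fibrant object of $\cD(R,\cZ)$ which receives a map from that
  interval, and therefore also from $\cI$. As a fibrant object of
  $\cD(R',\cZ)$, it receives a map from $R' \amalg_R \cI$. Finally, $R'
  \amalg_R \cI \to \cI'$ is a map between cofibrant intervals in
  $\cD(R',\cZ)$, hence a weak equivalence. There is thus a map $\cI' \to
  \cE_{a,e}$ in $\cD(R',\cZ)$, and this is the required lift.
\end{proof}

\end{document}
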